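\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,tikz-cd,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newcommand{\nc}{\newcommand}
\nc{\sX}{\mathcal X}\nc{\sY}{\mathcal Y}\nc{\sZ}{\mathcal Z}\nc{\sU}{\mathcal U}
\nc{\sV}{\mathcal V}\nc{\sM}{\mathcal M}\nc{\sN}{\mathcal N}\nc{\sS}{\mathcal S}
\nc{\sB}{\mathcal B}\nc{\sA}{\mathcal A}\nc{\sO}{\mathcal O}\nc{\sJ}{\mathcal J}
\nc{\SH}{\mathbf{SH}}\nc{\un}{\mathbf 1}\nc{\A}{\mathbf A}\nc{\Z}{\mathbf Z}
\nc{\Gm}{\mathbf G_m}\nc{\tE}{\widetilde E}\nc{\vb}[1]{\langle #1\rangle}
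\nc{\cR}{\mathsf R}\nc{\cP}{\mathsf P}\nc{\cQ}{\mathsf Q}
\nc{\id}{\mathrm{id}}\nc{\pr}{\mathrm{pr}}\nc{\Ex}{\mathrm{Ex}}\nc{\ft}{\mathrm{ft}}
\nc{\Grid}{\mathrm{Grid}}\nc{\Ch}{\mathrm{Ch}}\nc{\Sm}{\mathrm{Sm}}\nc{\colim}{\varinjlim}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Null}{Null}

\title[Genuine six operations for non-representable morphisms]{The genuine motivic six operations for non-representable morphisms of stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the operations $f_!$ and $f^!$ on the genuine stable motivic homotopy categories of Khan and Ravi for every morphism of finite type between scalloped stacks, representable or not. The projection formula holds, and $f_!=f_*$ whenever $f$ is proper. Base change for $f_!$ along $g$ holds if and only if the relative stabilizers of $f$ and $g$ have coprime orders, and $f^!$ is a twist of $f^*$ for smooth $f$ if and only if $f$ is representable. No other choice of $f_!$ can satisfy unrestricted base change. As an application, homotopy K-theory and genuine cobordism satisfy excision for non-representable proper modifications.
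\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The six operations without representability}

Khan and Ravi \cite{KR} attach a genuine stable motivic homotopy category $\SH(\sX)$ to every \emph{scalloped} stack, that is, to every qcqs derived algebraic stack with separated diagonal and nice stabilizers. Their main theorem provides the six operations with one restriction: $f_!$ and $f^!$ are defined only for representable $f$. This excludes the structural morphism of a stack over a field, the map to a coarse moduli space, root stacks and weighted blow-ups. We remove the restriction, and determine exactly when base change and purity survive.

For a geometric point $x$ of $\sX$, let $G_x$ be its stabilizer. The \emph{relative stabilizer} of $f:\sX\to\sY$ at $x$ is $N_{f,x}=\ker(G_x\to G_{f(x)})$. Its \emph{order} $|N_{f,x}|$ is its rank if it is finite, and $0$ otherwise. Given a cartesian square
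\begin{equation}\label{eq:square}
\begin{tikzcd}
\sX'\ar{r}{f'}\ar[swap]{d}{g'} & \sY'\ar{d}{g}\\
\sX\ar{r}{f} & \sY,
\end{tikzcd}
\end{equation}
we call $f$ and $g$ \emph{coprime} if $\gcd(|N_{f,x}|,|N_{g,y'}|)=1$ for every geometric point of $\sX'$, with images $x$ in $\sX$ and $y'$ in $\sY'$. This is automatic if either $f$ or $g$ is representable.

\begin{thmX}\label{thm:A}
The functor $\SH_!$ of \cite{KR} extends to the $\infty$-category of scalloped derived stacks and all morphisms of finite type. Thus every such morphism $f:\sX\to\sY$ induces an adjoint pair
\[ f_!:\SH(\sX)\to\SH(\sY),\qquad f^!:\SH(\sY)\to\SH(\sX). \]
These have the following properties.
\begin{enumerate}
\item\emph{Proper morphisms.} If $f$ is proper, then $f_!\simeq f_*$.
\item\emph{Projection formula.} The functor $f_!$ is $\SH(\sY)$-linear.
\item\emph{Base change.} If $g$ is any morphism coprime to $f$, there are canonical isomorphisms $g^*f_!\simeq f'_!g'^*$ and $g'_*f'^!\simeq f^!g_*$, compatible with composition in $f$ and in $g$.
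\end{enumerate}
\end{thmX}

On morphisms with finite relative stabilizers, the extension is determined by (i) and the exchange isomorphisms between proper and representable direct images (Proposition~\ref{prop:glue}). In general we claim uniqueness only after one further normalization: $f_!$ kills the spectra concentrated at positive-dimensional subgroups of the relative stabilizers (Proposition~\ref{prop:extend}).

\subsection{Sharpness}

One might hope to drop the coprimality hypothesis and to have purity for all smooth morphisms. Neither is possible in any instance.

\begin{thmX}\label{thm:B}
Let $f$ be a morphism of finite type between scalloped stacks.
\begin{enumerate}
\item In \eqref{eq:square}, the functors $g^*f_!$ and $f'_!g'^*$ are isomorphic if and only if $f$ and $g$ are coprime.
\item If $f$ is not representable, then $f^!$ does not preserve colimits. If $f$ is smooth, then $f^!$ is a twist of $f^*$ by an invertible object if and only if $f$ is representable.
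\end{enumerate}
\end{thmX}

The negative assertions do not depend on our normalization. Their proofs apply to any extension of $\SH_!$ which satisfies Theorem~\ref{thm:A}(i) and base change along representable morphisms. Giving up Theorem~\ref{thm:A}(i) does not help either.

\begin{thmX}\label{thm:C}
The functor on correspondences which encodes $f^*$ and the representable $f_!$ has no extension to correspondences whose forward leg is an arbitrary morphism of finite type.
\end{thmX}

\subsection{Excision}

The proper excision theorem of \cite{KR} now applies to root stacks, weighted blow-ups and coarse moduli maps.

\begin{corX}\label{cor:D}
Let $\pi:\sX\to\sY$ be a proper morphism of scalloped stacks which is an isomorphism over a quasi-compact open with complement $\sZ$. Let $E$ be an absolute motivic spectrum in the sense of \cite[\S9.1]{KR}, such as $\mathrm{KGL}$ or $\mathrm{MGL}$. Then the square of cohomology spectra
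\[\begin{tikzcd}
\mathrm C^\bullet(\sY,E)\ar{r}\ar{d} & \mathrm C^\bullet(\sZ,E)\ar{d}\\
\mathrm C^\bullet(\sX,E)\ar{r} & \mathrm C^\bullet(\pi^{-1}\sZ,E)
\end{tikzcd}\]
is cartesian.
\end{corX}

\subsection{Outline}

The main step is proper base change for non-representable morphisms (Theorem~\ref{thm:proper}), which we prove by induction on the order of the relative stabilizers. Section~\ref{sec:geom} produces a vector bundle which is adapted to the locus of maximal order. Inverting its Euler class leads to a gerbe, which Section~\ref{sec:gerbe} treats by geometric fixed points. The cofibre of the Euler class comes from the punctured bundle, where the stabilizers are smaller. The punctured bundle is not proper, but its coarse space is a punctured cone, and in Section~\ref{sec:proper} a contraction argument takes the place of properness. Theorem~\ref{thm:A} is proven in Section~\ref{sec:shriek}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:sharp}.

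\subsection{Related work}

The genuine six operations are due to Hoyois \cite{Hoy} for equivariant quasi-projective schemes and to Khan--Ravi \cite{KR} for scalloped stacks. Magen \cite{Mag} has refined the latter construction and proven a universal property for it. In all three, the $!$-operations are confined to representable morphisms. Non-representable $!$-operations are known for the Borel-type, or lisse-extended, categories; see Chowdhury--D'Angelo \cite{CD}. Those are different categories, which see only a completion of equivariant K-theory.

The closest precedent for Theorem~\ref{thm:proper} is due to Gepner--Heller \cite{GH}. For a finite constant group of invertible order, they deduce base change for fixed point functors from their Adams isomorphism, and they point out that this is base change for a non-representable morphism. Section~\ref{sec:gerbe} adapts the geometric fixed points of \cite{LMS,GH} and of Bachmann \cite{Bac} to gerbes that need not be \'etale. The contraction argument goes back to Springer \cite{Spr}; see also \cite{Bra,DG}. Homotopy coherence rests on the gluing theorem of Liu--Zheng \cite{LZ}. Theorem~\ref{thm:B}(ii) is a motivic relative of the failure of Grothendieck--Neeman duality for inflation in topology, studied by Sanders \cite{San}.

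\subsection{Conventions}

All stacks are scalloped. By derived invariance \cite[\S5.3]{KR} we replace them by their classical truncations. We write $\cR$ for the class of representable morphisms of finite type, $\cP$ for the proper morphisms, and $\cQ\supset\cR\cup\cP$ for the morphisms of finite type with finite relative stabilizers. If $fw\in\cQ$, then $w\in\cQ$.

For a vector bundle $V$, let $V^\circ$ be the complement of the zero section and $\vb V$ the Thom twist. The Euler map $e_V:\un\to\un\vb V$ has fibre $\Sigma^\infty_+V^\circ$, so it is null if $V^\circ$ has a section. We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item $\SH^*$ satisfies Nisnevich descent, homotopy invariance and localization. For every $f$, the functor $f_*$ preserves colimits and commutes with smooth representable inverse images. For $\sX$ fundamental (see below), $\SH(\sX)$ is obtained from the unstable category $\mathbf H(\sX)_\bullet$ by inverting all Thom spaces, and is compactly generated by Thom twists of the $\Sigma^\infty_+U$, $U\in\Sm_{/\sX}$. See \cite[\S\S4--5]{KR}.
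\item The functors $f^*$ and $h_!$, $h\in\cR$, form a lax symmetric monoidal functor on correspondences. We have $h_!=h_*$ for $h$ proper and $h_!=h_\sharp$ for $h$ an open immersion, with the usual exchange maps as base change isomorphisms. The presheaf $\SH^!$ satisfies Nisnevich descent. See \cite[\S\S6--7]{KR} and \cite{Mag}.
\item For $u$ smooth representable, $u^!\simeq u^*\otimes u^!\un$ with $u^!\un$ invertible, and the exchange map $h'_!u'^!\to u^!h_!$ is invertible for $h\in\cR$. If the stacks have affine diagonal, then $u^!\un\simeq\un\vb{\Omega_u}$. The last assertion is \cite[\S7.5]{KR}. The others follow from it and \cite[\S4.5]{HM}, since $u$ is suave by \cite{Mag}.
\end{enumerate}

\section{Relative stabilizers}\label{sec:geom}

\subsection{Fundamental stacks}\label{ssec:fund}

A stack is \emph{fundamental} if it is affine over $BG$, for a nice embeddable group $G$ over an affine scheme. Such stacks are closed under fibre products. They have affine diagonal, the resolution property and exact global sections. Hence a morphism from a fundamental stack to a stack with affine diagonal has exact direct image on quasi-coherent sheaves, and is affine if it is representable \cite[\S3]{Alp1}.

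Every scalloped $\sX$ has a Nisnevich cover by a fundamental stack \cite[\S2.4]{KR}. The terms of its \v Cech nerve have affine diagonal, and are fundamental if $\sX$ has affine diagonal. In particular, the generators $U$ in (F1) may be taken affine over $\sX$.

\begin{lem}\label{lem:section}
Let $w:W\to T$ be a morphism of fundamental stacks and $z$ a geometric point over a closed point of $W$. Let $A$ be the image of $G_z\to G_{w(z)}$. There is a vector bundle $V$ on $T$ and a $T$-morphism $s:W\to V$ with $G_{s(z)}=A$.
\end{lem}
\begin{proof}
The residual gerbe $\mathcal G$ at the closed point is closed in $W$, and is a gerbe over a field $\kappa$. We may take $z$ to be defined over $k=\bar\kappa$. Put $x=w(z)$. The morphisms $BA\to BG_x\to T$ are affine. Thus $G_x/A$ is affine, so $A$ is the stabilizer of a vector in a finite-dimensional representation of $G_x$. This representation is a quotient, and hence a summand, of the fibre $V_{0,x}$ of a vector bundle $V_0$ on $T$. So $A$ is the pointwise stabilizer of $V_{0,x}^A$.

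Now $\Gamma(W,V_0)\to\Gamma(\mathcal G,V_0)$ is surjective and $\Gamma(\mathcal G,V_0)\otimes_\kappa k=V_{0,x}^A$. Choose sections $s_1,\dots,s_r$ over $W$ whose values span $V_{0,x}^A$, and take $V=V_0^{\oplus r}$ and $s=(s_i)$.
\end{proof}

\subsection{Coarse morphisms}

We call $\pi:\sX\to\sY$ \emph{coarse} if it is a proper morphism of fundamental stacks with $\sO_\sY\simeq\pi_*\sO_\sX$.

\begin{lem}\label{lem:coarse}
Let $f:\sX\to\sY$ be of finite type.
\begin{enumerate}
\item If $\sX,\sY$ are fundamental and $f\in\cQ$, then $\sX\to\Spec_\sY f_*\sO_\sX$ is coarse and a universal homeomorphism, and its target is of finite type over $\sY$. In particular $f$ is separated.
\item If $f$ is separated, then $f=h\pi$, where $h\in\cR$ is separated and $\pi$ is proper and coarse Nisnevich-locally on its target.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume that $\sY$ is an affine scheme. Then $\sX$ has quasi-finite separated diagonal and a good moduli space. By \cite[Thm.~8.3.2]{Alp2} it therefore has finite inertia, and a coarse moduli map which is a separated universal homeomorphism. The coarse space is cohomologically affine, so it is $\Spec\Gamma(\sX,\sO)$. Write $\sX=[\Spec A/G]$ with $G$ nice and embeddable over a ring of finite type over $\Z$. Then $A$ is an equivariant quotient of $\sO(\sY)\otimes_\Z\Sym E$ for a finite locally free $G$-module $E$. Invariants are exact and commute with base change, so $A^G$ is finitely generated by Hilbert's theorem for $(\Sym E)^G$.

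(ii) The relative inertia is proper with affine fibres, hence finite. Apply the Keel--Mori theorem \cite[\S6]{Ryd} on smooth charts of $\sY$. It gives $\sX\xrightarrow{\pi}\sM\xrightarrow{h}\sY$, with $\pi$ a proper universal homeomorphism and $h$ representable and separated.

For the remaining claims we may take $\sY$ fundamental. Let $\sU\to\sX$ be a Nisnevich cover with $\sU$ fundamental, and let $\sU\to\sN$ be the coarse morphism which (i) attaches to $\sU\to\sY$. Let $\sU^\circ\subset\sU$ be the quasi-compact open where $\sU\to\sX$ preserves relative stabilizers over $\sY$, and let $\sN^\circ$ be its image. By \emph{loc.\ cit.}, $\sN^\circ\to\sM$ is \'etale and $\sU^\circ=\sX\times_\sM\sN^\circ$.

An \'etale map is a Nisnevich cover if and only if it has a finite splitting sequence of locally closed strata \cite[Prop.~2.9]{HK}. The sections of $\sU\to\sX$ over its strata land in $\sU^\circ$. They descend along the universal homeomorphism $\pi$, so $\sN^\circ\to\sM$ is a Nisnevich cover. Hence $h$ is of finite type. If $\sV\to\sN^\circ$ is a Nisnevich cover with $\sV$ fundamental, then $\sX\times_\sM\sV=\sU\times_\sN\sV\to\sV$ is coarse.
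\end{proof}

\subsection{The locus of maximal order}

By a \emph{finite gerbe} we mean a coarse morphism $p:\sX\to\sY$ which is a gerbe. Smooth-locally on $\sY$ it is $BN$, with $N$ finite locally free and linearly reductive. So every quasi-coherent sheaf $E$ on $\sX$ is naturally the sum of its \emph{fixed part} $p^*p_*E$ and its \emph{moving part}. We call a sheaf or vector bundle \emph{moving} if its fixed part vanishes.

\begin{lem}\label{lem:max}
Let $\pi:\sX\to\sY$ be coarse, with relative stabilizers of order at most $n$. The points of order $n$ underlie a finitely presented closed substack $\sZ$, which is a finite gerbe over a closed substack of $\sY$. Nisnevich-locally on $\sY$, there is a vector bundle $V$ on $\sX$ with $V|_\sZ$ moving, and a section of $V$ whose zero locus contains $\sZ$ as an open and closed substack.
\end{lem}
\begin{proof}
The relative inertia is finite and finitely presented. So there is a largest closed substack $\sZ$ over which it is locally free of rank $n$, and its ideal $I$ is a Fitting ideal, of finite type. As its relative inertia is flat, $\sZ$ is a gerbe $p:\sZ\to Z$ over $Z=\Spec_\sY\pi_*\sO_\sZ$ \cite[Tag 06QJ]{Stacks}.

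We claim that $I/I^2$ is moving. Its fixed part $M$, viewed as a quotient of $I$, defines a square-zero extension $\sZ\subset\sZ_1\subset\sX$. Then $Z_1=\Spec_\sY\pi_*\sO_{\sZ_1}$ is a square-zero extension of $Z$ by $J=p_*M$, and $p^*J\to M$ is invertible. Therefore $\sZ=\sZ_1\times_{Z_1}Z$, and $\sZ_1\to Z_1$ is flat by the local criterion. Its diagonal is flat modulo $J$, hence flat by the nilpotent fibrewise criterion. So the relative inertia is flat over $\sZ_1$. By maximality $\sZ_1=\sZ$, that is, $M=0$.

Choose a surjection $E\to I$ with $E$ finite locally free. The projector onto the moving part of $E|_\sZ$ lifts to an endomorphism $\epsilon$ of $E$. Its characteristic polynomial $\chi$ has coefficients in $A=\Gamma(\sX,\sO)=\Gamma(\sY,\sO)$. Zariski-locally on $\Spec A$, it is congruent to $t^a(t-1)^b$ modulo $\mathfrak a=\Gamma(\sX,I)$. By Hensel's lemma this factorization lifts to a factorization $\chi=\chi_0\chi_1$ into comaximal monic polynomials, over an \'etale $A$-algebra $A'$ with $A'/\mathfrak aA'=A/\mathfrak a$.

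The stacks $\sY_{A'}$ and $\sY\smallsetminus Z$ form a Nisnevich cover of $\sY$. Over the second we take $V=0$. Over the first, $E_1=\ker\chi_1(\epsilon)$ is a summand of $E$ which restricts to the moving part of $E|_\sZ$. By the claim, $E_1$ surjects onto $I/I^2$, and hence onto $I$ near $\sZ$. Take $V=\Spec\Sym E_1$, with the section given by $E_1\to I\subset\sO_\sX$.
\end{proof}

\section{Geometric fixed points}\label{sec:gerbe}

\subsection{Statement}

Let $p:\sX\to\sY$ be a finite gerbe. Let $\sA_p\subset\SH(\sX)$ be the localizing tensor ideal generated by the cofibres of the $e_V$ with $V$ moving. Its right orthogonal consists of the $F$ for which all these $F\otimes e_V$ are invertible. We call such $F$ \emph{concentrated}. They also form a localizing tensor ideal, so the localization onto them is tensor product with an idempotent algebra $\un\to\tE_p$.

\begin{prop}\label{prop:gerbe}\leavevmode
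\begin{enumerate}
\item If $g:\sY'\to\sY$ is coprime to $p$ and $\sY'$ is fundamental, then $g'^*\tE_p\simeq\tE_{p'}$ as idempotent algebras.
\item There is a symmetric monoidal colimit-preserving functor $\Phi:\SH(\sX)\to\SH(\sY)$ which kills $\sA_p$ and satisfies $\Phi p^*\simeq\id$. The functor $\tE_p\otimes p^*(-)$ is an equivalence from $\SH(\sY)$ to the concentrated objects, with inverse $\Phi$. In particular the unit $G\to p_*(\tE_p\otimes p^*G)$ is invertible.
\end{enumerate}
\end{prop}

\subsection{A vanishing lemma}

If $U\to\sX$ is representable, we call a geometric point of $U$ \emph{fixed} if its stabilizer contains the relative stabilizer of $p$.

\begin{lem}\label{lem:vanish}
Let $g$ be as in Proposition~\ref{prop:gerbe}(i), and let $U\in\Sm_{/\sX'}$ have no fixed points for $p'$. Then the inverse image of $\tE_p$ on $U$ is zero.
\end{lem}
\begin{proof}
We may assume $U$ fundamental. Let $z$ be a geometric point over a closed point of $U$, with images $x,y',y$. Put $N=N_{p,x}$ and $M=N_{g,y'}$. Then $G_z$ is a subgroup of $G_x\times_{G_y}G_{y'}$ which does not contain $N$. In particular $N\ne1$, so $M$ is finite of order prime to $|N|$.

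We claim that the image $A$ of $G_z$ in $G_x$ does not contain $N$. Otherwise $H=G_z\cap(N\times M)$ surjects onto $N$, so $|N|$ divides $|H|$. The index of $H\cap N$ in $H$ divides $|M|$. Hence $|N|$ divides $|H\cap N|$, so $N\subset G_z$, a contradiction.

Choose $s:U\to V$ over $\sX$ as in Lemma~\ref{lem:section}. Since $N$ does not fix $s(z)$, the component of $s$ in the moving part $V_1$ of $V$ is nonzero near $z$. There $e_{V_1}$ is null but acts invertibly on $\tE_p$, so $\tE_p$ vanishes. Neighbourhoods of the closed points cover $U$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gerbe}}

(i) Moving bundles pull back to moving bundles, so the fibre of $\un\to g'^*\tE_p$ lies in $\sA_{p'}$. Lemma~\ref{lem:vanish}, applied to $U=V^\circ$ for $V$ moving on $\sX'$, shows that $g'^*\tE_p$ is concentrated.

(ii) Let $\phi$ be Weil restriction along $p$. Smooth-locally on $\sY$ it sends $[U_0/N]\in\Sm_{/BN}$ to the fixed locus $U_0^N$. This is the equalizer of two maps $U_0\to\underline{\mathrm{Hom}}(N,U_0)$, so it is a finitely presented algebraic space. It is smooth by the infinitesimal criterion, because $H^1(N,-)=0$. We obtain $\phi:\Sm_{/\sX}\to\Sm_{/\sY}$ with $\phi p^*=\id$.

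The functor $\phi$ preserves finite products, the empty stack, \'etale maps and open immersions. The counit $p^*\phi U\to U$ is a monomorphism, and its formation commutes with passage to locally closed substacks of $U$. Hence $\phi$ preserves Nisnevich squares. It also commutes with $\A^1\times(-)$. So it induces a symmetric monoidal colimit-preserving functor $\mathbf H(\sX)_\bullet\to\mathbf H(\sY)_\bullet$, which sends the Thom space of $V$ to that of the vector bundle $\phi V$. By (F1) this extends to a functor $\Phi$ with $\Phi p^*\simeq\id$. If $V$ is moving then $\phi V=0$, so $\Phi$ kills $\sA_p$.

Write $L=\tE_p\otimes(-)$. It remains to show $Lp^*\Phi\simeq L$. By the universal property in (F1), it suffices that $L\Sigma^\infty_+$ inverts the counit $Z=p^*\phi U\to U$ for $U$ smooth and affine. Here $Z$ is a smooth closed substack with moving normal bundle $\nu$. Let $D$ be the deformation to the normal bundle, and consider the maps of pairs
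\[ (U,Z)\to(D,Z\times\A^1)\leftarrow(\nu,Z). \]
By homotopy purity \cite[\S3.5]{Hoy}, they induce equivalences on the quotients by the open complements. These complements have no fixed points, so $L$ kills their suspension spectra by Lemma~\ref{lem:vanish} with $g=\id$. Hence $L\Sigma^\infty_+$ inverts $U\to D\leftarrow\nu$. It inverts $Z\to\nu$ and both maps $Z\to Z\times\A^1$ by homotopy invariance. Therefore it inverts $Z\to U$.\qed

\section{Proper base change}\label{sec:proper}

\subsection{Statement}

\begin{thm}\label{thm:proper}
Let $\pi:\sX\to\sY$ be proper. For $g:\sY'\to\sY$, let $\pi'$ and $g'$ be the base changes.
\begin{enumerate}
\item If $g$ is coprime to $\pi$, then $\Ex_\pi:g^*\pi_*\to\pi'_*g'^*$ is invertible.
\item The canonical map $\pi_*F\otimes G\to\pi_*(F\otimes\pi^*G)$ is invertible.
\item If $g\in\cR$, then the mate $g_!\pi'_*\to\pi_*g'_!$ of the base change isomorphism $\pi^*g_!\simeq g'_!\pi'^*$ is invertible.
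\end{enumerate}
\end{thm}

\subsection{Cones}

Let $c:C\to\sY$ be a cone of finite type, that is, the spectrum of a graded algebra of finite type whose degree zero part is $\sO_\sY$. Let $i$ be the vertex, $j:C^\circ\to C$ its complement, and $m=cj$. We call $K\in\SH(C^\circ)$ \emph{conic} if its inverse images along the action and the projection $\Gm\times C^\circ\to C^\circ$ are isomorphic.

\begin{lem}\label{lem:cone}
If $K$ is conic, then $\Ex_m$ is invertible on $K$, for every $g:\sY'\to\sY$.
\end{lem}
\begin{proof}
We first show
\begin{equation}\label{eq:contract}
c_*j_!K=0,\qquad c_!j_*K=0.
\end{equation}
Let $a,\pr:\A^1\times C\to C$ be the action and the projection, and let $\iota$ be the inclusion of $\Gm\times C$. We have $ca=c\,\pr$ and $a^{-1}(C^\circ)=\Gm\times C^\circ$, and $a$ has a section.

For $F=j_!K$ we get $a^*F\simeq\iota_!\iota^*\pr^*F$. So $\pr_*a^*F$ is the fibre of the restriction to zero $\pr_*\pr^*F\to F$, and vanishes. As $F$ is a retract of $a_*a^*F$, it follows that $c_*F=0$.

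For $F=j_*K$, note that the two $!$-inverse images of $K$ on $\Gm\times C^\circ$ are also isomorphic, by purity. Thus $a^!F\simeq\iota_*\iota^!\pr^!F$. So $\pr_!a^!F$ is the cofibre of $F\to\pr_!\pr^!F$, and vanishes. As $F$ is a retract of $a_!a^!F$, it follows that $c_!F=0$.

Write $g$ also for its base changes. The object $g^*K$ is conic. The cofibre of $g^*j_*K\to j'_*g^*K$ has the form $i'_*G$. By \eqref{eq:contract} and base change for $c_!$, the functor $c'_!$ kills both terms. Hence $G=c'_!i'_*G=0$, and $\Ex_j$ is invertible on $K$.

Finally, $j_*K$ is an extension of an object $i_*G_1$ by $j_!K$. The map $\Ex_c$ is invertible on the former by closed base change. On the latter, its source and target vanish by \eqref{eq:contract}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:proper}(i)}

We use induction on the largest order $n$ of a relative stabilizer of $\pi$. For $n\le1$ the morphism is representable and (F2) applies. The claim is Nisnevich-local on $\sY$ and $\sY'$ by (F1), and it is stable under composition. By Lemma~\ref{lem:coarse}(ii), in which $h$ is now proper, we may therefore assume that $\pi$ is coarse and $\sY'$ is fundamental. The objects on which $\Ex_\pi$ is invertible form a localizing subcategory.

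\emph{Step 1. Let $V$ be a vector bundle on $\sX$ such that the relative stabilizers of $V^\circ\to\sY$ have order less than $n$. Then $\Ex_\pi$ is invertible on the cofibre of $F\otimes e_V$, for every $F$.}

Let $q:V^\circ\to\sX$ be the projection. The cofibre is $q_*q^*F_1$, where $F_1=F\vb V$. By Lemma~\ref{lem:cone} for the cone $V\to\sX$, the map $\Ex_q$ is invertible on $q^*F_1$. So it suffices to show that $\Ex_{\pi q}$ is invertible on $q^*F_1$.

Lemma~\ref{lem:coarse}(i) factors $V\to\sY$ through a coarse morphism $\rho:V\to C$. Here $C$ is a cone of finite type over $\sY$, because $\pi_*\sO_\sX=\sO_\sY$. The map $\rho$ is a $\Gm$-equivariant homeomorphism carrying the zero section onto the vertex. It restricts to a proper morphism $\rho^\circ:V^\circ\to C^\circ$, and $\pi q=m\rho^\circ$.

The relative stabilizers of $\rho^\circ$ are subgroups of those of $\pi$, of order less than $n$. So $\Ex_{\rho^\circ}$ is invertible by induction. The object $\rho^\circ_*q^*F_1$ is conic by smooth base change, so $\Ex_m$ is invertible on it by Lemma~\ref{lem:cone}.

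\emph{Step 2. The claim holds if $\pi=p$ is a finite gerbe.}

Step 1 applies to every moving bundle, so $\Ex_p$ is invertible on $\sA_p$. By Proposition~\ref{prop:gerbe}(ii), it remains to treat the objects $\tE_p\otimes p^*G$. Consider
\[ g^*G\to g^*p_*(\tE_p\otimes p^*G)\xrightarrow{\Ex_p}p'_*(g'^*\tE_p\otimes p'^*g^*G). \]
The first map is invertible by Proposition~\ref{prop:gerbe}(ii). By part (i) of that proposition, the composite is the corresponding unit for $p'$, so it is invertible too.

\emph{Step 3. The general case.}

Working locally on $\sY$, choose $\sZ$ and $V$ as in Lemma~\ref{lem:max}, and let $\sZ\sqcup\sZ'$ be the zero locus of the section. Step 1 applies to $V$. So we may replace $F$ by
\[ \colim\big(F\xrightarrow{e_V}F\vb V\xrightarrow{e_V}F\vb{2V}\to\cdots\big). \]
This object vanishes wherever the section does not, so it is a direct image from $\sZ\sqcup\sZ'$. By closed base change it suffices to treat the morphisms $\sZ\to\sY$ and $\sZ'\to\sY$. The first is a finite gerbe followed by a closed immersion. The second is covered by the inductive hypothesis.\qed

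\subsection{Proof of Theorem~\ref{thm:proper}(ii) and (iii)}

(ii) We may assume $\sY$ fundamental. Both sides preserve colimits in $G$, and the map is invertible when $G$ is $\otimes$-invertible. Let $g:\sY'\to\sY$ be proper and representable. By (i) and (F2), the map for $(\pi,F,g_*G')$ is identified with $g_*$ of the map for $(\pi',g'^*F,G')$. So it suffices to show that the objects $g_*G'$, with $G'$ invertible, generate $\SH(\sY)$ as a localizing subcategory.

Let $u:U\to\sY$ be smooth and affine, and embed $U$ as a closed substack of $\Spec\Sym E$ with $E$ finite locally free. The quotient $u^*E\to\Omega_u$ gives an immersion of $U$ into $\mathbf P(E\oplus\sO)\times_\sY\mathrm{Gr}(E)$. The closure $g:\overline U\to\sY$ is proper, and $\Omega_u$ extends to a locally free sheaf $\overline\Omega$ on it. Let $i$ be the complement of $U$ in $\overline U$. By purity and localization, $\Sigma^\infty_+U\simeq u_!\un\vb{\Omega_u}$ is the fibre of $g_*\un\vb{\overline\Omega}\to(gi)_*\un\vb{i^*\overline\Omega}$. We conclude by (F1).

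(iii) The claim is stable under composition in $g$ and Nisnevich-local on $\sY$. If $g$ is proper, the map is the isomorphism $g_*\pi'_*\simeq\pi_*g'_*$. If $g$ is an open immersion, the map is invertible over $\sY'$, and both sides vanish on the closed complement by (i). This settles affine $g$, which is locally a closed substack of a vector bundle.

In general, take $\sY$ fundamental, and let $v:\sV\to\sY'$ be a Nisnevich cover with $\sV$ fundamental. Then $gv$ is affine. By descent, the image of $v'_!$ generates $\SH(\sX')$ under colimits. So the claim for $v$ implies the claim for $g$. If $g$ is separated then $v$ is affine, which settles separated $g$. For arbitrary $g$, the morphism $v$ is separated.\qed

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $j:\sU\to\sY$ and $j':\sU\to\sX$ be the open immersions. The map between the fibres of the rows is obtained by taking global sections of $j_!E_\sU\to\pi_*j'_!E_\sU$. This is invertible by Theorem~\ref{thm:proper}(iii).
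\end{proof}

\section{The \texorpdfstring{$!$}{!}-operations}\label{sec:shriek}

Fix a stack $\sB$. Let $\sS$ be a full subcategory of the stacks over $\sB$ which is closed under fibre products, and which contains the source of every morphism in $\cR$ with target in $\sS$. We write $\sS_\cR\subset\sS_\cQ\subset\sS_\ft$ for the subcategories of morphisms in $\cR$, in $\cQ$, and of finite type.

\subsection{Finite relative stabilizers}

Let $\Grid(\sS)$ be the simplicial set whose $n$-simplices are the diagrams $[n]\times[n]\to\sS$ with cartesian squares, with arrows in $\cR$ in one direction and in $\cP$ in the other. It contains $\sS_\cR$, and taking diagonals defines a map $\Grid(\sS)\to\sS_\cQ$. We call a functor on either of these a \emph{cosheaf} if its restriction to $\sS_\cR$ satisfies Nisnevich codescent.

\begin{prop}\label{prop:glue}
For every cocomplete $\infty$-category $\sV$, restriction along $\Grid(\sS)\to\sS_\cQ$ is an equivalence on $\sV$-valued cosheaves.
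\end{prop}
\begin{proof}
Let $\sS^s\subset\sS_\cQ$ consist of the stacks with affine diagonal and the separated morphisms of finite type. We use the following case of \cite[Thm.~5.4]{LZ}. Suppose given a $(2,1)$-category with pullbacks and two classes of morphisms, each containing the identities and stable under composition, base change and diagonals. Suppose every morphism is $h\pi$ with $h$ in the first class and $\pi$ in the second. Then the diagonal map from cartesian grids to the category is a categorical equivalence. By Lemma~\ref{lem:coarse}(ii), this applies to $\Grid(\sS^s)\to\sS^s$. It remains to show that the inclusions $\sS^s\to\sS_\cQ$ and $\Grid(\sS^s)\to\Grid(\sS)$ induce equivalences on cosheaves.

By Lemma~\ref{lem:coarse}(i), the fundamental stacks span the same full subcategory of $\sS^s$ and of $\sS_\cQ$. It is closed under fibre products, and every cover of one of its objects is refined by a cover within it. By \S\ref{ssec:fund}, every object of either site is obtained from it by taking colimits of \v Cech nerves twice. The comparison lemma (as in \cite[\S4.5]{KR}) thus identifies cosheaves on either site with cosheaves on this subcategory.

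Let $\Ch_n$ be the category of chains $\sX_0\to\dots\to\sX_n$ of proper morphisms in $\sS$, with cartesian transformations in $\cR$ as morphisms. Give it the topology of Nisnevich covers of $\sX_n$. Since $\Grid(\sS)$ is the diagonal of the bisimplicial set $\Ch_\bullet$, we have
\begin{equation}\label{eq:end}
\Fun(\Grid(\sS),\sV)\simeq\varprojlim_{[m]\to[n]}\Fun\big(\Ch_n,\Fun([m],\sV)\big),
\end{equation}
where the limit is over the twisted arrow category of the simplex category. A functor on the left is a cosheaf if and only if all its components on the right are. The same holds for $\Grid(\sS^s)$ and the analogous categories $\Ch_n^s$. The chains with $\sX_n$ fundamental span the same full subcategory of $\Ch^s_n$ and of $\Ch_n$. So the comparison lemma again shows that $\Ch_n^s\to\Ch_n$ is an equivalence on cosheaves. Now pass to the limit.
\end{proof}

From now on, $\sV$ is the $\infty$-category of presentable $\SH(\sB)$-modules.

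\begin{constr}\label{constr:Q}
By (F2) there are compatible functors $\Ch_n\to\Fun([n]^{\mathrm{op}},\sV)$, given by $\pi^*$ along a chain and by $h_!$ on morphisms. The right adjoints $\pi_*$ preserve colimits and are $\SH(\sB)$-linear, by (F1) and Theorem~\ref{thm:proper}(ii). The squares are right adjointable by Theorem~\ref{thm:proper}(iii). Passing to right adjoints (see \cite[Cor.~4.7.4.18]{HA}) gives compatible functors $\Ch_n\to\Fun([n],\sV)$. By \eqref{eq:end} and (F2) they define a cosheaf on $\Grid(\sS)$, and hence a cosheaf
\[ \SH_!:\sS_\cQ\to\sV. \]
It restricts to the given functor on $\sS_\cR$, and to $\pi\mapsto\pi_*$ on proper morphisms. We write $w^!$ for the right adjoint of $w_!$.
\end{constr}

\begin{lem}\label{lem:smooth}
Let $w:W\to T$ be in $\sS_\cQ$ and let $u:U\to T$ be smooth representable, with base changes $w'$ and $u'$. Then the exchange map $w'_!u'^!\to u^!w_!$ is invertible.
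\end{lem}
\begin{proof}
For $w\in\cR$ this is (F3). For $w$ proper, the map is obtained from $w^*u_!\simeq u'_!w'^*$ by passing to right adjoints of all four functors, so it is invertible. In general, choose a Nisnevich cover $v:W_0\to W$ such that $W_0$ is fundamental and $wv$ factors through a fundamental Nisnevich cover of $T$. By Lemma~\ref{lem:coarse}(i), $wv$ is a composite of morphisms in $\cP$ and $\cR$. So the claim holds for $wv$ and for $v$, and hence for $w$ on the image of $v_!$. This image generates under colimits, and both sides preserve colimits by (F3).
\end{proof}

\subsection{Arbitrary relative stabilizers}

\begin{defn}
Let $t:T\to\sX$ be of finite type. A \emph{$t$-chart} is a smooth representable $u:U\to T$ with $tu\in\cQ$. We let $\Null(t)\subset\SH(T)$ be the localizing tensor ideal of objects killed by $u^*$, or equivalently by $u^!$, for every $t$-chart $u$.
\end{defn}

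Note that $\Null(t)=0$ if $t\in\cQ$, and that $\Null(t)\subset\Null(ft)$ for every $f$ of finite type.

\begin{prop}\label{prop:extend}
There is a unique extension of $\SH_!$ to $\sS_\ft$ such that $t_!$ kills $\Null(t)$ for all $t$. For any functor $D:\sS_\ft\to\sV$, a transformation $\psi:\SH_!\to D$ on $\sS_\cQ$ extends to $\sS_\ft$ if and only if $D(t)\psi_T$ kills $\Null(t)$ for all $t$, and the extension is then unique.
\end{prop}

The proof needs two lemmas.

\begin{lem}\label{lem:chart}
Let $t:T\to\sX$ be of finite type and $w:W\to T$ any morphism. Suppose that for every geometric point $z$ of $W$, the image of $G_z$ in $G_{w(z)}$ meets $N_{t,w(z)}$ in a finite group. Then $w$ factors through a $t$-chart on some Nisnevich cover of $W$.
\end{lem}
\begin{proof}
We may assume $T$ and $W$ fundamental. For $z$ over a closed point, choose $s:W\to V$ as in Lemma~\ref{lem:section}. The relative stabilizer of $V\to\sX$ at $s(z)$ is finite. By semicontinuity of the dimension of stabilizers, some quasi-compact open neighbourhood of $s(z)$ is a $t$-chart. As $z$ varies, finitely many preimages of such neighbourhoods cover $W$.
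\end{proof}

For $t:T\to\sX$ in $\sS_\ft$, let $\sJ_t\subset(\sS_\cQ)_{/T}$ be the full subcategory of those $w:W\to T$ with $tw\in\cQ$. Every such $w$ satisfies the hypothesis of Lemma~\ref{lem:chart}.

\begin{lem}\label{lem:colim}
The functors $w_!$ induce an equivalence $\colim_{w\in\sJ_t}\SH(W)\simeq\SH(T)/\Null(t)$.
\end{lem}
\begin{proof}
The colimit $\sM$ is also the limit along the $!$-inverse images, so its objects are compatible families $F=(F_w)$. The functor $\gamma:\sM\to\SH(T)$ and its right adjoint are given by
\[ \gamma F=\colim_w w_!F_w,\qquad \gamma^RG=(w^!G)_w. \]
By Lemma~\ref{lem:chart} and Nisnevich descent, the evaluations $F\mapsto F_u$ at the $t$-charts are jointly conservative. In particular $\ker\gamma^R=\Null(t)$.

For a $t$-chart $u:U\to T$, Lemma~\ref{lem:smooth} gives
\[ u^!\gamma F\simeq\colim_{w\in\sJ_t}w'_!F_{W\times_TU}. \]
The functor $\sJ_t\to(\sS_\cQ)_{/U}$, $W\mapsto W\times_TU$, is a right adjoint and hence cofinal. Its target has the final object $U$. So the last colimit is $F_u$; that is, the unit $F_u\to u^!\gamma F$ is invertible. Hence $\gamma$ is fully faithful. Its image is coreflective with right orthogonal $\Null(t)$, which proves the lemma.
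\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Let $\widetilde D$ be the left Kan extension of $\SH_!$ along $\sS_\cQ\to\sS_\ft$. Its value at $\sX$ is the colimit of $\SH(T)$ over the essentially small category $\sJ$ of morphisms $t:T\to\sX$ in $\sS_\ft$, with $\sX$-morphisms in $\cQ$ as arrows. Let $\widehat D(\sX)$ be the quotient of $\widetilde D(\sX)$ by the localizing subcategory generated by the images of all $\Null(t)$. Since $\Null(t)\subset\Null(ft)$, these quotients form a functor $\widehat D:\sS_\ft\to\sV$. It has the stated universal property by construction. We must show that the canonical functor $\SH(\sX)\to\widehat D(\sX)$ is an equivalence.

If $v:T'\to T$ is in $\cQ$, then $t$-charts pull back to $tv$-charts. So $v_!$ carries $\Null(tv)$ into $\Null(t)$, by Lemma~\ref{lem:smooth}. Hence
\[ \widehat D(\sX)=\colim_{t\in\sJ}\SH(T)/\Null(t). \]
Lemma~\ref{lem:colim} says that this diagram is left Kan extended from the full subcategory of those $t$ which lie in $\cQ$. That subcategory has the final object $\id_\sX$, so the colimit is $\SH(\sX)$.

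Finally, any other extension which kills the $\Null(t)$ receives a transformation from $\widehat D$, and this is an equivalence on every object.
\end{proof}

Explicitly, the proof gives $f_!F\simeq\colim_{w\in\sJ_f}(fw)_!w^!F$.

\subsection{Proof of Theorem~\ref{thm:A}}

Take $\sB=\Spec\Z$ and let $\sS$ consist of all stacks. This gives the functor $\SH_!$, and (i) holds by Construction~\ref{constr:Q}. By the uniqueness in Propositions~\ref{prop:glue} and~\ref{prop:extend}, its restriction to any other $\sS$ underlies the functor constructed there. Taking $\sB=\sY$ proves (ii).

For (iii), take $\sB=\sY$, and let $\sS$ consist of the stacks of finite type over $\sY$ which are coprime to $g$. This category has the required closure properties, since the relative stabilizers of a fibre product are subgroups of products of relative stabilizers. Every morphism of $\sS$ is coprime to the corresponding base change of $g$. Put $\beta T=T\times_\sY\sY'$.

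By (F2), the inverse images $\SH(T)\to\SH(\beta T)$ form a transformation of functors on correspondences. By Theorem~\ref{thm:proper}(i) they commute with proper direct images. So the passage to adjoints in Construction~\ref{constr:Q} yields a transformation $\SH_!\to\SH_!\circ\beta$ on $\Grid(\sS)$. Both sides are cosheaves, so it extends uniquely to $\sS_\cQ$.

To extend it to $\sS_\ft$, it suffices by Proposition~\ref{prop:extend} that inverse image carries $\Null(t)$ into $\Null(\beta t)$. Let $U\to\beta T$ be a $\beta t$-chart. We check that $w:U\to T$ satisfies the hypothesis of Lemma~\ref{lem:chart} at each point $z$. This is clear if $N_{t,w(z)}$ is finite. Otherwise, coprimality forces the relative stabilizer of $g$ at the image of $z$ to be trivial. Then $G_z\to G_{w(z)}$ is injective, and $G_z\cap N_{t,w(z)}$ is the relative stabilizer at $z$ of $U$ over the target of $\beta t$, which is finite. So $w$ factors locally through a $t$-chart, and $w^*$ kills $\Null(t)$.

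Evaluating the resulting transformation on $f$ gives $g^*f_!\simeq f'_!g'^*$. The second isomorphism follows by adjunction. Compatibility with composition follows from naturality and the uniqueness of the extensions.\qed

\section{Sharpness}\label{sec:sharp}

\subsection{Reduction to \texorpdfstring{$B\mu_\ell$}{B mu}}

Let $k$ be algebraically closed and $\ell$ a prime. A nice group over $k$ whose order is divisible by $\ell$ contains $\mu_\ell$. Indeed, if its dimension is positive it contains a torus. If it is finite, use its identity component when $\ell$ is the characteristic, and Cauchy's theorem otherwise.

\begin{lem}\label{lem:spread}
Let $f:\sX\to\sY$ be of finite type, and let $x$ be a $k$-point with $\mu_\ell\subset N_{f,x}$. There is an affine scheme $T$, a morphism $t:T\to\sY$ of finite type whose fibre $Z$ over $f(x)$ is nonempty, and a $\sY$-morphism $a:T\times B\mu_\ell\to\sX$ in $\cR$ such that $a_!\un$ is compact.
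\end{lem}
\begin{proof}
Choose a representable \'etale neighbourhood $\sU$ of $x$ which is fundamental and has the same stabilizer at $x$. The inertia of $\sU$ over $\sY$ is separated and finitely presented. So the monomorphisms from $\mu_\ell$ into it are represented by an algebraic stack locally of finite presentation over $\sU$. Let $T$ be a smooth affine chart of this stack through the given point.

We obtain a representable, finitely presented $\sY$-morphism $T\times B\mu_\ell\to\sU$. It is affine, since both stacks are fundamental. Thus $a$ is a finitely presented closed immersion followed by a smooth representable morphism. By localization, (F1) and (F3), $a^!$ preserves colimits. Hence $a_!\un$ is compact.
\end{proof}

For $X\in\SH(k)$, put $H^r(X)=[X,\mathrm H\Z(r)[2r]]$. We use that the motivic cohomology $H^{i,r}(S)$ of a smooth $k$-scheme vanishes for $r<0$ and for $i>r+\dim S$, and that $H^{2r,r}(S)=\mathrm{CH}^r(S)$ \cite{MVW}.

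\begin{lem}\label{lem:W}
Let $z:Z\to\Spec k$ be a nonempty algebraic space of finite type and dimension $d$, and let $W=z_!\un$. Then $H^{-d}(W)$ is free of finite positive rank. For every $X\in\SH(k)$ there is a surjection $H^{r-d}(W\otimes X)\to H^r(X)$.
\end{lem}
\begin{proof}
Stratify $Z_{\mathrm{red}}$ by smooth equidimensional schemes with trivial tangent bundle, with a single stratum $U$ of dimension $d$, which is open. A stratum $S$ of dimension $e$ contributes $\Sigma^\infty_+S\vb{-e}$ to $W$. For $e<d$ this has no cohomology of weight $-d$. Hence $H^{-d}(W)=H^{0,0}(U)=\Z^{\pi_0U}$. Let $\eta$ be the class corresponding to $1$. A $k$-point of $U$ gives a map $\un\vb{-d}\to W$ along which $\eta$ restricts to $1$. So $\eta\cdot c$ restricts to $c$, for every $c\in H^r(X)$.
\end{proof}

Below we write $p:B=B\mu_{\ell,k}\to\Spec k$, and we use $\tE=\tE_p$ and $\Phi:\SH(B)\to\SH(k)$ from Section~\ref{sec:gerbe}. Let $p_1,p_2:B\times B\to B$ be the projections and $\Delta$ the diagonal.

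\subsection{Proof of Theorem~\ref{thm:B}(i)}

Suppose that $g^*f_!\simeq f'_!g'^*$, but that $\ell$ divides both $|N_{f,x}|$ and $|N_{g,y'}|$ at some $k$-point of $\sX'$. Let $y$ be its image in $\sY$. Choose $T$, $Z$ and $a$ as in Lemma~\ref{lem:spread}, and let $W$ be as in Lemma~\ref{lem:W}. Choose also a representable $b:B\to\sY'$ with $gb=yp$.

Let $\tE_T$ be the idempotent of the gerbe $T\times B\mu_\ell\to T$. By Proposition~\ref{prop:gerbe}, its direct image on $T$ is $\un$, and both it and $\tE$ are pulled back from $B\mu_{\ell,\Z}$. Put $X=p_{2*}p_1^*\tE$. Using base change only in squares with a representable side, together with the projection formula, we find
\[ b^*g^*f_!a_!\tE_T\simeq p^*y^*t_!\un\simeq p^*W,\qquad b^*f'_!g'^*a_!\tE_T\simeq p^*W\otimes X. \]
Applying $\Phi$ gives
\begin{equation}\label{eq:absurd}
W\simeq W\otimes\Phi X.
\end{equation}

Let $L$ be the line bundle on $B\times B$ given by the character $(u,v)\mapsto uv^{-1}$. The power map $L\to L^{\otimes(\ell+1)}=L$ induces an endomorphism of its Thom space. This is an element $\theta\in\mathrm{End}(\un_{B\times B})$ with $\theta e_L=e_L$. Since $L$ is moving for the gerbe $p_2$, the element $\theta$ acts as the identity on $\tE_{p_2}$. Since $\Delta^*L$ is trivial, $\Delta^*\theta=p^*\delta$, where $\delta\in\mathrm{End}(\un_k)$ is induced by the power map of $\A^1$. It acts on motivic cohomology as $\ell+1$.

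Let $\iota_1:\un\to X$ be the unit and put $\iota_2=p_{2*}(\theta)\iota_1$. As $p_1^*$ carries $\sA_p$ into $\sA_{p_2}$, there is a unital map $p_1^*\tE\to\tE_{p_2}$. We therefore have maps
\[ \epsilon_1:X\to p_{2*}\tE_{p_2}\simeq\un,\qquad \epsilon_2:X\to p_{2*}\Delta_*\Delta^*p_1^*\tE=\tE. \]
Since $\Phi\tE=\un$, the $\iota_j$ and $\epsilon_i$ give a composite $\un^{\oplus2}\to\Phi X\to\un^{\oplus2}$ with matrix $\left(\begin{smallmatrix}1&1\\1&\delta\end{smallmatrix}\right)$. Tensor with $W$ and apply $H^{-d}$. The resulting endomorphism of $H^{-d}(W)^{\oplus2}$ is injective, since it is given by an integer matrix of determinant $\ell$. By \eqref{eq:absurd} it factors through $H^{-d}(W)$. This contradicts Lemma~\ref{lem:W}. The converse is Theorem~\ref{thm:A}(iii).\qed

\subsection{Proof of Theorem~\ref{thm:B}(ii)}

We first show that $H^r(p_*\un)\neq0$ for all $r>0$. Let $L$ now be the tautological line bundle on $B$. Every moving bundle is a sum of bundles $L^{\otimes i}$ with $\ell\nmid i$. A power map $L^{\otimes i}\to L$ shows that $e_{L^{\otimes i}}$ divides $e_L$. So $\tE=\colim_n\un\vb{nL}$.

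The stack $\Lambda_n=(L^{\oplus n})^\circ$ is a scheme, namely the complement of the zero section in $\sO(-\ell)$ on $\mathbf P^{n-1}$. Let $S_n\in\SH(B)$ be its suspension spectrum. Since $p_*=p_!$, purity for the two representable morphisms $\Lambda_n\to B$ and $\Lambda_n\to\Spec k$ identifies $p_*S_n$ with the Thom spectrum of a virtual bundle of rank $0$ on $\Lambda_n$. Hence
\[ H^r(p_*S_n)=\mathrm{CH}^r(\Lambda_n)=\Z/\ell\qquad(0<r<n). \]
Likewise $p_*(S_1\vb{mL})\simeq\Sigma^\infty_+\Gm\vb m$, which has no cohomology in weights below $m$. The cofibre of $p_*\un\vb{nL}\to p_*\tE=\un$ is built from shifts of these objects with $m\ge n$. So this map is an isomorphism on cohomology of weight $r<n$. The triangle $p_*S_n\to p_*\un\to p_*\un\vb{nL}$ and the vanishing of $H^{2r+1,r}(k)$ now show that $H^r(p_*\un)$ surjects onto $\Z/\ell$.

Suppose that $f$ is not representable and that $f^!$ preserves colimits, so that $f_!$ preserves compact objects. Some $N_{f,x}$ contains some $\mu_\ell$. Choose $a$ and $W$ as before and put $y=f(x)$. Then $y^*f_!a_!\un\simeq W\otimes p_*\un$ is compact, since $y_*$ preserves colimits. A compact object of $\SH(k)$ lies in the thick subcategory generated by Tate twists of smooth schemes, so its $H^r$ vanishes for $r\gg0$. This contradicts Lemma~\ref{lem:W} and the computation above. The assertion about smooth $f$ follows from this and (F3).\qed

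\subsection{Proof of Theorem~\ref{thm:C}}

Suppose that an extension exists, and write $f_!$ for its direct images. We do not assume that they agree with ours. Take $k=\mathbf C$ and $\ell=3$. Let $\sigma:B\to B$ be induced by inversion, and put $\Delta^-=(\sigma,\id)$. Both $\Delta$ and $\Delta^-$ are finite \'etale sections of $p_2$. By base change, $Y=p_{2!}\un$ is identified with $p^*p_!\un$. For a finite \'etale section $s$ we have $s_\sharp=s_!=s_*$. So the counit $s_!\un\to\un$ and the unit $\un\to s_!\un$ induce maps
\[ \alpha_s:\un=p_{2!}s_!\un\to Y,\qquad \beta_s:Y\to p_{2!}s_!\un=\un. \]

The automorphism $\id\times\sigma$ of $B\times B$ is the base change of $\sigma$ along $p_2$, and it pulls $\Delta$ back to $\Delta^-$. So the base change isomorphism $\sigma^*Y\simeq Y$ carries $\sigma^*\alpha_\Delta$ to $\alpha_{\Delta^-}$. By transitivity of base change, this isomorphism is the tautological one $\sigma^*p^*p_!\un\simeq p^*p_!\un$. By Proposition~\ref{prop:gerbe}(ii), $\alpha_\Delta$ agrees in $\SH(B)/\sA_p$ with $p^*\Phi(\alpha_\Delta)$. The functor $\sigma^*$ preserves $\sA_p$ and fixes this last map. Hence $\Phi(\alpha_\Delta)=\Phi(\alpha_{\Delta^-})$, and so
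\[ \Phi(\beta_\Delta\alpha_\Delta)=\Phi(\beta_\Delta\alpha_{\Delta^-}). \]

The fibre product of $\Delta$ and $\Delta^-$ is a point $e:\Spec k\to B$. So $\Delta^-_!\un\to\un\to\Delta_*\un$ factors through $\Delta_*\Delta^*\Delta^-_!\un=\Delta_!e_!\un$. Thus $\beta_\Delta\alpha_{\Delta^-}$ factors through $e_!\un$. This object lies in $\sA_p$ by Lemma~\ref{lem:vanish}, so the right-hand side is zero.

On the other hand, $\Delta$ is a $\Z/3$-torsor, and $\Delta_!\un\to\un\to\Delta_*\un$ is the sum of its three deck transformations. So the left-hand side is a sum of three automorphisms of $\un_k$ whose cubes are the identity. It acts on $H^0(\un_k)=\Z$ as multiplication by $3$, a contradiction.\qed

\end{document}
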